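\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title[Primitive sets with polylogarithmic gaps]{Primitive and Geometric-Progression-Free Sets with polylogarithmic gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of McNew's theorem on primitive sets without large gaps. The set is explicit, the only fact needed about the distribution of primes is Chebyshev's estimate, and the gaps are bounded by a power of the logarithm, which is stronger than the original result. A variant with one random step does the same for sets free of 3-term geometric progressions.
\end{abstract}
\maketitle

\section{Introduction}

Write $p_1<p_2<\cdots$ for the primes. Cram\'er \cite{Cramer} conjectured that $p_n-p_{n-1}\ll \log^2 p_n$, which goes far beyond such theorems as the bound $p_n-p_{n-1}\ll p_n^{0.525}$ of Baker, Harman and Pintz \cite{BHP}. One may hope to prove more by keeping only one property of the primes. A set of positive integers is \textit{primitive} if none of its members divides another.

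The average spacing of such sets is well understood. Erd\H{o}s \cite{Erdos} proved that
\begin{equation}\label{eq:erdos}
\sum_{n}\frac{1}{q_n\log q_n}<\infty
\end{equation}
for every primitive sequence $1<q_1<q_2<\cdots$. Constructions of Ahlswede, Khachatrian and S\'ark\"ozy \cite{AKS} and of Martin and Pomerance \cite{MP} come close to this limit, with average gaps up to $x$ of size $(\log\log x)^{1+o(1)}$. For individual gaps, the best result we know of is due to McNew \cite[Theorem 1.1]{McNew}. We abbreviate $\log\log\log x$ to $\log_3 x$.

\begin{theorem}[McNew]\label{thm:mcnew}
Given $\epsilon>0$, some infinite primitive sequence $q_1<q_2<\cdots$ satisfies, for all $n\geq 2$,
\begin{equation}\label{eq:mcnew}
q_n-q_{n-1}\leq \exp\left(\sqrt{2\log q_n\log\log q_n+(2+\epsilon)\log q_n\log_3 q_n}\right).
\end{equation}
\end{theorem}

His proof, the only earlier one we are aware of, uses the Rosser--Iwaniec sieve and Tur\'an's theorem to find many pairwise coprime integers in each short interval. It then estimates the chance that a random primitive set misses all of them. We show that none of these steps is needed, since the following explicit set does better.

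\begin{theorem}\label{thm:primitive}
For each $k\geq 1$, take the integers $m\in[2^k,2^{k+1})$ for which $p_k$ is the least prime whose square divides $m$. Together these form an infinite primitive set $Q=\{q_1<q_2<\cdots\}$, and
\begin{equation}\label{eq:primitive}
q_n-q_{n-1}\ll (\log q_n)^3(\log\log q_n)^2.
\end{equation}
Once finitely many initial terms are removed, \eqref{eq:mcnew} holds for every gap and every $\epsilon>0$.
\end{theorem}

The construction is modelled on that of Martin and Pomerance \cite[Section 2]{MP}, which is in turn related to \cite{AKS}. They fix a sequence of primes with reciprocal sum less than $\frac12$. From the integers with exactly $k$ prime factors, they keep those divisible by the $k$-th prime of the sequence and by no earlier one. We use the squares of the primes as the sequence, which is only a convenience. The essential change is to replace the integers with $k$ prime factors, which are hard to locate in short intervals, by the $k$-th dyadic interval. The idea of assembling a primitive set from dyadic intervals goes back to Besicovitch \cite{Besicovitch}.

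A companion problem concerns sets containing no 3-term geometric progression, meaning no integers $a<b<c$ with $ac=b^2$. (The ratio may be any rational number greater than 1.) Beiglb\"ock, Bergelson, Hindman and Strauss \cite{BBHS} asked whether a set with bounded gaps must contain geometric progressions of every length. He \cite{He} used a random construction to avoid 6-term progressions with gaps $\exp(O(\log x/\log\log x))$ near $x$. McNew \cite[Theorem 1.3]{McNew} then avoided 3-term progressions, for any $\epsilon>0$, with a sequence satisfying
\begin{equation}\label{eq:mcnewgp}
t_n-t_{n-1}\leq \exp\left(2\sqrt{\log 2\log t_n+\tfrac{3+\epsilon}{2}\sqrt{\log 2\log t_n}\log\log t_n}\right).
\end{equation}
In Section \ref{sec:gpf} we recover this result too, again in a stronger form and without the linear sieve or Tur\'an's theorem.

\begin{theorem}\label{thm:gpf}
There is an infinite sequence of positive integers $t_1<t_2<\cdots$ with no 3-term geometric progression, for which
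\begin{equation}\label{eq:gpf}
t_n-t_{n-1}\ll (\log t_n)^4(\log\log t_n)^5.
\end{equation}
Once finitely many initial terms are removed, \eqref{eq:mcnewgp} holds for every gap and every $\epsilon>0$.
\end{theorem}

The one result quoted in the proofs is Chebyshev's estimate \cite[Theorem 9]{HW},
\begin{equation}\label{eq:cheb}
p_k\ll k\log k \qquad (k\geq 2).
\end{equation}

\section{Multiples in short intervals}

We need only the following count.

\begin{lemma}\label{lem:count}
Let $d$ and $k$ be positive integers, and let $D$ be a set of at most $k$ positive integers, each coprime to $d$, with $\sum_{e\in D}1/e\leq\frac12$. Then any $2kd$ consecutive integers include a multiple of $d$ that is divisible by no member of $D$.
\end{lemma}

\begin{proof}
The multiples of $d$ in question are the numbers $du$, where $u$ runs over $2k$ consecutive integers. A given $e\in D$ divides $du$ only if it divides $u$, and this happens for fewer than $2k/e+1$ values of $u$. Summing over $D$, fewer than $k+k$ values of $u$ are ruled out, so one remains.
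\end{proof}

\section{Primitive sets with polylogarithmic gaps}\label{sec:primitive}

\begin{proof}[Proof of Theorems \ref{thm:mcnew} and \ref{thm:primitive}]
Put $I_k=[2^k,2^{k+1})$. Suppose that $a<b$ are elements of $Q$ with $a\mid b$, say $a\in I_j$ and $b\in I_k$. Since $b\geq 2a$ we have $j<k$. But $p_j^2$ divides $a$, hence $b$, whereas $p_k$ is the least prime whose square divides $b$. This contradiction shows that $Q$ is primitive.

To bound the gaps, note that
\[
\sum_p\frac1{p^2}\leq\frac14+\sum_{i\geq1}\frac1{(2i+1)^2}<\frac14+\sum_{i\geq 1}\frac{1}{4i(i+1)}=\frac12 .
\]
So Lemma \ref{lem:count} applies with $d=p_k^2$ and $D=\{p_1^2,\ldots,p_{k-1}^2\}$. It shows that any
\[
h_k=2kp_k^2
\]
consecutive integers in $I_k$ include an element of $Q$. By \eqref{eq:cheb} we have $h_k\ll k^3\log^2k$ for $k\geq2$. In particular $h_k\leq 2^k$ for all large $k$, and then $I_k$ meets $Q$.

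If $q_n\in I_k$ with $k$ large, it follows that $q_{n-1}\in I_{k-1}\cup I_k$. Of the integers strictly between $q_{n-1}$ and $q_n$, fewer than $h_{k-1}$ lie in $I_{k-1}$ and fewer than $h_k$ lie in $I_k$. Hence
\begin{equation}\label{eq:join}
q_n-q_{n-1}<h_{k-1}+h_k\leq 2h_k,
\end{equation}
which gives \eqref{eq:primitive} because $k\leq\log q_n/\log 2$.

Finally, $\exp(\sqrt{\log x})$ outgrows every power of $\log x$. Thus from some point on we have $q_n-q_{n-1}\leq\exp(\sqrt{\log q_n})$ and $\log_3q_n>0$. Discarding the terms before that point leaves a primitive sequence in which every gap satisfies \eqref{eq:mcnew}, for every $\epsilon>0$.
\end{proof}

\section{Geometric-Progression-Free sets with polylogarithmic gaps}\label{sec:gpf}

Here divisibility conditions of the same kind confine any progression to a single block of integers. Within a block we apply Behrend's observation \cite{Behrend} that a sphere contains no 3-term arithmetic progression. The sphere lies in the space of prime exponents (Rankin \cite{Rankin} also avoided geometric progressions by working with the exponents), and its centre is random. Green and Wolf \cite{GW} similarly combine a thickened sphere with a random map to a torus. The plan of attaching a random variable to each prime and summing failure probabilities over intervals is taken from \cite{McNew}.

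We write $v_p$ for the $p$-adic valuation and $\Omega(m)=\sum_p v_p(m)$.

\begin{proof}[Proof of Theorem \ref{thm:gpf}]
For $k\geq 1$ let $\ell_k=p_{2k(k+1)}$. Then
\[
\sum_{k\geq1}\frac1{\ell_k}\leq\sum_{k\geq1}\frac1{2k(k+1)}=\frac12,
\]
and $\ell_k\ll k^3$ by \eqref{eq:cheb}. Let $J_k=[2^{2^{k-1}},2^{2^k})$, and let $A_k$ consist of the integers in $J_k$ that are divisible by $\ell_k$ and by no other prime among $\ell_1,\ldots,\ell_{k+1}$.

Suppose that $a<b<c$ and $ac=b^2$, where $a\in A_i$, $b\in A_k$ and $c\in A_j$. Then $i\leq k$, and $j\leq k+1$ since $c\leq b^2$. Both $\ell_i$ and $\ell_j$ divide $b^2$, hence $b$, and this forces $i=j=k$. So if each $T_k\subseteq A_k$ is free of 3-term geometric progressions, the same is true of $T=\bigcup_k T_k$.

Fix $k$, and put $L=2^k$ and $M=2L^2$. Every $m\in J_k$ has $\Omega(m)<L$. For the primes $p<2^L$ take independent random variables $X_p$, uniform on the real interval $[0,M)$, and define
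\[
F(m)=\sum_p\left(v_p(m)^2+X_p\,v_p(m)\right),\qquad
T_k=\{m\in A_k: F(m)\in[0,1)+M\mathbb{Z}\}.
\]
If $a<b<c$ is a geometric progression in $A_k$ with ratio $r$, then $v_p(a)=v_p(b)-v_p(r)$ and $v_p(c)=v_p(b)+v_p(r)$, so
\[
F(a)+F(c)-2F(b)=\sum_p\left(v_p(a)^2+v_p(c)^2-2v_p(b)^2\right)=2\sum_p v_p(r)^2 .
\]
This is a positive even integer, and it is at most $\Omega(a)^2+\Omega(c)^2<M$. As $M$ is even, its distance from $M\mathbb Z$ is at least 2. If $a$, $b$ and $c$ were all in $T_k$, that distance would be less than 2. Thus $T_k$ contains no progression, whatever the values of the $X_p$.

Now set $N=2L^4+k+1$ and $y_k=2k\ell_kp_N$, and let $H$ be a set of $y_k$ consecutive integers in $J_k$. At least $2L^4$ of the first $N$ primes are different from $\ell_1,\ldots,\ell_{k+1}$. Each such prime $p$ divides an element of $H\cap A_k$, by Lemma \ref{lem:count} with $d=p\ell_k$ and $D=\{\ell_1,\ldots,\ell_{k+1}\}\setminus\{\ell_k\}$. Let $m_1<\cdots<m_s$ be those elements of $H\cap A_k$ having a prime factor that divides no smaller element of $H\cap A_k$. Each of our primes divides some $m_i$, namely its first multiple in $H\cap A_k$. Since $\Omega(m_i)<L$, we get $s\geq 2L^3=LM$.

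Given $i$, choose a prime $p$ dividing $m_i$ but none of $m_1,\ldots,m_{i-1}$, and condition on all the variables except $X_p$. This determines $F(m_1),\ldots,F(m_{i-1})$, while $F(m_i)$ is a constant plus a positive integer multiple of $X_p$, and so is uniformly distributed modulo $M$. Hence $m_i\in T_k$ with probability $1/M$, independently of which of $m_1,\ldots,m_{i-1}$ lie in $T_k$. Therefore
\[
P(H\cap T_k=\varnothing)\leq\left(1-\frac1M\right)^{s}\leq e^{-L}.
\]
There are fewer than $2^L$ sets $H$, and $2^Le^{-L}<1$. We may therefore fix the $X_p$ so that $T_k$ meets every $H$.

Make such a choice separately for each $k$. The numbers $y_k$ increase with $k$, and \eqref{eq:cheb} gives $p_N\ll kL^4$, so $y_k\ll k^52^{4k}$. For large $k$ this is less than the length of $J_k$. Arguing as for \eqref{eq:join}, consecutive elements of $T$ satisfy $t_n-t_{n-1}<2y_k$ when $t_n\in J_k$ and $k$ is large. Since $2^k\leq 2\log t_n/\log 2$, this proves \eqref{eq:gpf}. The gaps are then eventually at most $\exp(2\sqrt{\log2\log t_n})$, and the last assertion follows.
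\end{proof}

\section{Final Remarks}

The set in Theorem \ref{thm:primitive} was chosen to make the proof short. The exponent 3 can be lowered by marking each dyadic interval with several primes at once.

\begin{theorem}\label{thm:refined}
For each $\epsilon>0$ there is an infinite primitive sequence with $q_n-q_{n-1}\ll_\epsilon(\log q_n)^{1+\epsilon}$.
\end{theorem}

\begin{proof}
Fix an integer $r\geq 3/\epsilon$ and put $C=2\sum_{j\geq 1}j^{-1-1/r}$. The primes $\lambda_j=p_{\lceil Cj^{1+1/r}\rceil}$ are strictly increasing, have reciprocal sum at most $\frac12$, and satisfy $\lambda_j\ll_r j^{1+2/r}$ by \eqref{eq:cheb}. List the $r$-element sets of positive integers as $E_1,E_2,\ldots$, in such a way that $w_k=\max E_k$ is nondecreasing. Then $\binom{w_k-1}{r}<k$, so $w_k\ll_r k^{1/r}$. From each $I_k$ take the integers $m$ for which
\[
\{j\leq w_k:\lambda_j\mid m\}=E_k .
\]
If a chosen $a\in I_i$ properly divides a chosen $b\in I_k$, then $i<k$. Hence $w_i\leq w_k$ and $E_i\subseteq E_k$, which is impossible for distinct sets of equal size. So the chosen integers form a primitive set.

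Apply Lemma \ref{lem:count} with $w_k$ in place of $k$, with $d=\prod_{j\in E_k}\lambda_j$, and with $D=\{\lambda_j:j\leq w_k,\ j\notin E_k\}$. It shows that any $2w_k\lambda_{w_k}^r$ consecutive integers in $I_k$ include a chosen one. This length is nondecreasing in $k$ and is $\ll_r w_k^{r+3}\ll_r k^{1+\epsilon}$, so we conclude as in \eqref{eq:join}.
\end{proof}

In the other direction, \eqref{eq:erdos} rules out a primitive sequence with all gaps $O(\log\log q_n)$. Our constructions require a different divisor for each dyadic interval, and the number of these intervals below $x$ has order $\log x$. A further idea therefore seems necessary to close the remaining distance.

\begin{question}
Is there an infinite primitive sequence with $q_n-q_{n-1}=o(\log q_n)$? Can the gaps even be bounded by a power of $\log\log q_n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AKS} R. Ahlswede, L. H. Khachatrian and A. S\'ark\"ozy, \emph{On the counting function of primitive sets of integers}, J. Number Theory \textbf{79} (1999), 330--344.

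\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. (3) \textbf{83} (2001), 532--562.

\bibitem{Behrend} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{BBHS} M. Beiglb\"ock, V. Bergelson, N. Hindman and D. Strauss, \emph{Multiplicative structures in additively large sets}, J. Combin. Theory Ser. A \textbf{113} (2006), 1219--1242.

\bibitem{Besicovitch} A. S. Besicovitch, \emph{On the density of certain sequences of integers}, Math. Ann. \textbf{110} (1935), 336--341.

\bibitem{Cramer} H. Cram\'er, \emph{On the order of magnitude of the difference between consecutive prime numbers}, Acta Arith. \textbf{2} (1936), 23--46.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Note on sequences of integers no one of which is divisible by any other}, J. London Math. Soc. \textbf{10} (1935), 126--128.

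\bibitem{GW} B. Green and J. Wolf, \emph{A note on Elkin's improvement of Behrend's construction}, Additive Number Theory, Springer, New York, 2010, 141--144.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{He} X. He, \emph{Geometric progression-free sequences with small gaps}, J. Number Theory \textbf{151} (2015), 197--210.

\bibitem{MP} G. Martin and C. Pomerance, \emph{Primitive sets with large counting functions}, Publ. Math. Debrecen \textbf{79} (2011), 521--530.

\bibitem{McNew} N. McNew, \emph{Primitive and geometric-progression-free sets without large gaps}, Acta Arith. \textbf{192} (2020), 95--104; arXiv:1809.08355.

\bibitem{Rankin} R. A. Rankin, \emph{Sets of integers containing not more than a given number of terms in arithmetical progression}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{65} (1960/61), 332--344.

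\end{thebibliography}

\end{document}
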